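\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{subsec}[theorem]{}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newenvironment{myeq}{\stepcounter{theorem}\begin{equation}\tag{\thetheorem}}{\end{equation}}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kb}{\cK_{\bullet}}
\newcommand{\Cato}{\mathsf{Cat}_{\cO}}
\newcommand{\Trk}{\mathsf{Track}^{n}_{\cO}}
\newcommand{\SOC}{(\mathcal{S},\cO)\text{-}\mathsf{Cat}}
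\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Diag}{\operatorname{Diag}}
\newcommand{\HAQ}[1]{H^{#1}_{\mathrm{AQ}}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[A comonad for Andr\'e-Quillen cohomology]{A Comonad for the
Andr\'e-Quillen Cohomology of an $n$-Track Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem, stated by Blanc and Paoli, that the
Andr\'e-Quillen cohomology of an $n$-track category is computed by a comonad.
Our comonad has a generator for every cell of the multinerve, and it computes the
cohomology in all degrees. An example shows that the smaller comonad originally
proposed does not have the required property.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

A simplicial category is assembled from its Postnikov sections by means of
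$k$-invariants. These are classes in the $(\mathcal S,\cO)$-cohomology of Dwyer, Kan
and Smith \cite{DKS}, which following Harpaz, Nuiten and Prasma \cite{HNP} is now
regarded as a form of \emph{Andr\'e-Quillen cohomology}. Each Postnikov section is
enriched in $n$-types, and $n$-types have algebraic models, such as the weakly
globular $n$-fold groupoids of \cite{BP1}. One would therefore like an algebraic
description of the cohomology of an \emph{$n$-track category}, that is, of a category
enriched in these models.

For ordinary categories, the cohomology was identified with that of Baues and
Wirsching in \cite{BaB}. A cochain complex for a class of simplicial categories
appears in \cite{BM}. Blanc and Paoli proposed to use the comonad cohomology of Barr
and Beck \cite{BB}, first for $n=1$ in \cite{BP2}, and then for all $n$ in \cite{BP3}.
The main theorem of \cite{BP3} asserts that there is a comonad on $n$-track categories
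whose resolution, mapped into a module, computes Andr\'e-Quillen cohomology. We prove
it in the following form, where $DX$ is the simplicial category associated to $X$, and
$p^{(1)}X$ is its fundamental track category.

\begin{thma}
For each $n$ there is a comonad $\cK$ on the category $\Trk$ of $n$-track categories
with the following properties. For every $X\in\Trk$, the diagonal of $\Kb X$ is a
cofibrant replacement of $DX$. For every module $M$ over $Q=p^{(1)}X$, there are
natural isomorphisms
\[
\HAQ{s}(DX;M)~\cong~\pi^{s}\Hom_{/Q}(\Kb X,\tM)\qquad\text{for all }s\geq0 .
\]
\end{thma}
\noindent See Theorem \ref{tmain} below.

Here $\tM\to Q$ is the module $M$ presented as a covering of $Q$. A module can also be
presented as a split extension $M\to Q$, as in \cite{BP3}. This shifts the degree by
one, and gives the theorem in the shape in which it is made precise there:

\begin{thmb}
For $X$ and $M$ as above, there is an $n$-equivalence $S(X)\to X$ such that
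\[
\HAQ{s+1}(DX;M)~\cong~\pi^{s}\Hom_{/Q}(\Kb S(X),M)\qquad\text{for all }s\geq1 .
\]
\end{thmb}
\noindent See Corollary \ref{cshift} below.

The idea is to let $\cK X$ be free on \emph{all} the cells of the multinerve of $X$.
Then $\Kb X\to X$ has an extra degeneracy in every multidegree, so it is a resolution.
Each generator spans a contractible $n$-fold groupoid, so the double complex of
cochains on $\Kb X$ collapses, and this is Theorem A. The case analysis over
multidegrees, the Eilenberg-Mac~Lane $n$-fold groupoids, the long exact sequence and
the replacement $S(X)$ used in \cite{BP3} play no part in the argument.

The comonad of \cite{BP3} uses only the cells of multidegree $(1,\dots,1)$, and the
change is necessary. We show in Section \ref{scounter} that this smaller comonad does
not yield a resolution, and that \cite[Corollary 4.22]{BP3} is false as stated. So we
prove the existence statement \cite[Theorem A]{BP3} with a different comonad, and
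Theorem B is a corrected form of that corollary. For $n\geq2$ the correction also
replaces the coefficient object $E^{(n)}(Q,M)$ of \cite{BP3} by $M$ itself (see Remark
\ref{rcoeff}).

The plan of resolving by free, homotopically discrete objects is due to Blanc and
Paoli. So are the short exact sequence and the construction $S(X)$ behind Theorem B,
although we use none of the results of \cite{BP2,BP3}. The comparison of comonad
cohomology with its homotopical counterpart goes back to Quillen \cite[II.5]{Q}, and
the passage to the diagonal of a resolution to Dwyer and Kan \cite{DK}. Comonads
generated by a family of models are studied in \cite{AT,BB}. The use of indiscrete
groupoids in place of simplices is familiar from symmetric simplicial sets \cite{G}.

\begin{mysubsection}{Notations and conventions}
All categories being resolved have a fixed object set $\cO$, and all functors between
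them are the identity on $\cO$. Ordinary such categories form $\Cato$, and simplicial
objects in $\Cato$ form $\SOC$. We write $N$ for the nerve, $\Hom_{/Q}$ for maps over
$Q$, and $\pi^s$ for the cohomology of a cosimplicial abelian group. Boldface letters
denote multi-indices $\bk=(k_1,\dots,k_n)\in\mathbb N^n$. We take $n\geq1$. The proof
of Theorem A also applies to $n=0$, where $X=Q$ is an ordinary category and the only
model is a point.
\end{mysubsection}

\begin{mysubsection}{Organization}
Section \ref{sback} recalls the definitions. The comonad is constructed in Section
\ref{scomonad}, and Section \ref{smodules} describes cohomology by means of cochains.
Theorems A and B are proved in Section \ref{scohom}. Section \ref{scounter} contains
the counterexample.
\end{mysubsection}

\section{Background}\label{sback}

We identify an $n$-fold groupoid $G$ with its multinerve. This is an $n$-fold
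simplicial set $\bk\mapsto G_{\bk}$ which is the nerve of a groupoid in each
direction. Products and coproducts are formed degreewise. We write $G_k$ for the
$(n-1)$-fold groupoid obtained by fixing the first index, $p^{(n-1)}G$ for the result
of applying $\pi_0$ in the last direction, and $DG$ for the diagonal.

A map is a \emph{weak equivalence} if its diagonal is one. By the \emph{realization
lemma} \cite[IV.1.7]{GJ}, this holds if it is a weak equivalence in one direction for
all values of the remaining indices.

\begin{definition}[\cite{BP1,P}]\label{dwg}
Every set is homotopically discrete. Inductively, an $n$-fold groupoid $G$ is
\emph{homotopically discrete} if it is an equivalence relation in the last direction
and $p^{(n-1)}G$ is homotopically discrete. The map from $G$ to its set of components
$G^d$ is then a weak equivalence, by the realization lemma.

Every groupoid is weakly globular. For $n\geq2$, $G$ is \emph{weakly globular} if:
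\begin{itemize}
\item[(a)] $G_0$ is homotopically discrete, and each $G_k$ is weakly globular;
\item[(b)] the maps $G_k\to G_1\times_{G_0^d}\dots\times_{G_0^d}G_1$ are weak
equivalences for $k\geq2$;
\item[(c)] $p^{(n-1)}G$ is a weakly globular $(n-1)$-fold groupoid.
\end{itemize}
\end{definition}

Homotopically discrete $n$-fold groupoids are weakly globular, and the
$n$-equivalences of weakly globular $n$-fold groupoids are exactly the weak
equivalences \cite{BP1,P}. We regard a groupoid as an $n$-fold groupoid which is
constant in the last $n-1$ directions. Iterating (c) gives a quotient map from a
weakly globular $G$ to a groupoid $p^{(1)}G$, whose set of objects is $G_0^d$.

\begin{mysubsection}{$n$-track categories}
Let $\cE$ be the category of categories enriched in $n$-fold groupoids. Each
$X\in\cE$ is an $n$-fold simplicial object $\bk\mapsto X_{\bk}$ of $\Cato$, with
diagonal $DX\in\SOC$. The \emph{$n$-track categories} form the full subcategory
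$\Trk\subset\cE$ of those $X$ for which every $X(a,b)$ is weakly globular.

A \emph{track category} $Q$ is a category enriched in groupoids. We regard it as an
object of $\Trk$, so that $DQ=NQ$. Applying $p^{(1)}$ to the mapping objects of
$X\in\Trk$ gives a track category $p^{(1)}X$ and a map $X\to p^{(1)}X$.
\end{mysubsection}

\begin{mysubsection}{Simplicial categories}\label{sdk}
By \cite[\S7]{DK}, $\SOC$ is a model category whose weak equivalences and fibrations
are defined on mapping spaces. A simplicial category $W$ is \emph{free} if each $W_q$
is a free category and the degeneracies take generators to generators. Free simplicial
categories are cofibrant.
\end{mysubsection}

\section{The comonad and its resolution}\label{scomonad}

Let $I[k]$ be the groupoid with objects $0,\dots,k$ and exactly one arrow from any
object to any other. For $\bk\in\mathbb N^n$, define an $n$-fold groupoid $P[\bk]$ by
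\[
P[\bk]_{\bj}~=~N_{j_1}I[k_1]\times\dots\times N_{j_n}I[k_n].
\]

\begin{lemma}\label{lmodels}
\begin{itemize}
\item[(a)] $\Hom(P[\bk],G)\cong G_{\bk}$, naturally in the $n$-fold groupoid $G$.
\item[(b)] $DP[\bk]$ is contractible.
\item[(c)] Any coproduct of finite products of the $P[\bk]$ is homotopically discrete.
\end{itemize}
\end{lemma}

\begin{proof}
A functor from $I[k]$ to a groupoid is a string of $k$ composable arrows. Applying
this in one direction at a time gives (a). For (b), $DP[\bk]$ is the product of the
contractible nerves $NI[k_i]$. For (c), a finite product of nonempty indiscrete
groupoids is another one, so it suffices to treat a single $P[\bk]$. This is an
equivalence relation in the last direction, and
$p^{(n-1)}P[\bk]=P[k_1,\dots,k_{n-1}]$, so we conclude by induction.
\end{proof}

\begin{mysubsection}{The comonad}\label{sK}
A \emph{graded graph} $\Gamma$ is a family of sets $\Gamma_{\bk}(a,b)$, indexed by
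$\bk\in\mathbb N^n$ and $a,b\in\cO$. Each $X\in\cE$ has an underlying graded graph
$UX$, with $(UX)_{\bk}(a,b)=X(a,b)_{\bk}$. Let $L\Gamma\in\cE$ be the free enriched
category on the enriched graph
\[
(a,b)~\longmapsto~\coprod_{\bk}\ \coprod_{x\in\Gamma_{\bk}(a,b)}P[\bk].
\]
Thus $(L\Gamma)_{\bj}$ is the free category on the pairs $(x,u)$, where
$x\in\Gamma_{\bk}(a,b)$ and $u\in P[\bk]_{\bj}$.

By Lemma \ref{lmodels}(a), $L$ is left adjoint to $U$. The mapping objects of
$L\Gamma$ are coproducts of finite products of the $P[\bk]$, so $L\Gamma\in\Trk$ by
Lemma \ref{lmodels}(c). Hence
\[
\cK~:=~LU
\]
is a comonad on $\Trk$. As usual, $\Kb X\to X$ denotes the augmented simplicial object
with $\cK_sX=\cK^{s+1}X$.
\end{mysubsection}

\begin{definition}\label{dsplit}
An augmented simplicial object $Y_\bullet\to X$ in $\cE$ is a \emph{split free
resolution} if:
\begin{itemize}
\item[(i)] $Y_s=L\Gamma_s$, and each degeneracy is $L$ of a map of graded graphs;
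\item[(ii)] $UY_\bullet\to UX$ has an extra degeneracy.
\end{itemize}
We write $\Diag Y_\bullet$ for the simplicial category $q\mapsto(DY_q)_q$.
\end{definition}

\begin{lemma}\label{lres}
For each $X\in\Trk$, $\Kb X\to X$ is a split free resolution. For any split free
resolution $Y_\bullet\to X$, the map $\Diag Y_\bullet\to DX$ is a cofibrant
replacement.
\end{lemma}

\begin{proof}
Let $\eta$ be the unit of the adjunction. The degeneracies
$\cK^{i}L\eta U\cK^{s-i}$ of $\Kb X$ are in the image of $L$, and the maps
$\eta U\cK^{s}$ form an extra degeneracy for $U\Kb X\to UX$
\cite[8.6.10]{W}. This proves the first claim.

By (i), $(DY_q)_q$ is free on pairs $(x,u)$, and a degeneracy of $\Diag Y_\bullet$
acts on such a pair by a map of graded graphs on $x$ and a degeneracy on $u$. So
$\Diag Y_\bullet$ is free, hence cofibrant. By (ii), for all $a,b,\bk$ the simplicial
set $Y_\bullet(a,b)_{\bk}$ is homotopy equivalent, via the augmentation, to the
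discrete set $X(a,b)_{\bk}$. Now apply the realization lemma.
\end{proof}

\section{Modules and cochains}\label{smodules}

The material in this section is standard. We include it to fix notation, and to make
the passage from homotopy classes to cochains explicit.

\begin{mysubsection}{Modules}
A \emph{module} over a track category $Q$ is an abelian group object $M\to Q$ among
the track categories over $Q$ with the same $1$-cells as $Q$. For a $1$-cell $f$, let
$M(f)$ be the abelian group of $2$-cells of $M$ lying over the identity of $f$.

Conjugation by the zero section makes $f\mapsto M(f)$ a local system on each groupoid
$Q(a,b)$. We write $\alpha_*$ for transport along $\alpha\colon f\Rightarrow f'$.
Whiskering gives homomorphisms $M(f)\to M(gf)\leftarrow M(g)$, written $m\mapsto gm$
and $m'\mapsto m'f$, which commute with transport. The horizontal composite of $m'$
and $m$ is $gm+m'f$. The $2$-cells of $M$ over $\alpha$ may be identified with the
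pairs $(\alpha,m)$, where $m\in M(f')$.

The same data define a second abelian group object $\tM\to Q$. Its $1$-cells are the
pairs $(f,m)$ with $m\in M(f)$, composed by
\[
(g,m')(f,m)~=~(gf,\;gm+m'f).
\]
Its $2$-cells $(f,m)\Rightarrow(f',m')$ are those $\alpha\colon f\Rightarrow f'$ for
which $\alpha_*m=m'$. Each $\tM(a,b)\to Q(a,b)$ is a covering of groupoids.
\end{mysubsection}

\begin{mysubsection}{Cochains}\label{scochains}
Let $B$ be a simplicial set over $NQ(a,b)$. A $q$-cochain on $B$ with local
coefficients in $M$ is a lift $c$ of $B_q\to N_qQ(a,b)$ to $N_q\tM(a,b)$. For
$\theta\colon[q]\to[r]$ and $w\in B_r$, let $(\theta_*c)(w)$ be the unique lift of the
image of $w$ which restricts to $c(\theta^*w)$. This defines the usual cosimplicial
abelian group of cochains $C^\bullet(B;M)$.

For a simplicial category $W$ over $NQ$, let $C^q(W)$ be the group of \emph{functors}
$W_q\to N_q\tM$ over $N_qQ$. These are the families of $q$-cochains on the spaces
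$W(a,b)$ which satisfy the derivation rule $c(w'w)=w'c(w)+c(w')w$. By uniqueness of
lifts, $\theta_*$ takes functors to functors. So $C^\bullet(W)$ is a cosimplicial
abelian group, natural in $W$.
\end{mysubsection}

\begin{mysubsection}{Eilenberg-Mac~Lane objects}
For $s\geq0$, let $\Lambda(M,s)$ be the following simplicial category over $NQ$. A
$q$-simplex of $\Lambda(M,s)(a,b)$ is a pair $(\sigma,z)$, where
$\sigma\colon\Delta[q]\to NQ(a,b)$ and $z\in C^s(\Delta[q];M)$ is normalized.
Composition is given by
\[
(\sigma',z')(\sigma,z)~=~(\sigma'\sigma,\;\sigma'z+z'\sigma).
\]
Set $\Lambda(M,-1)=NQ$. The pairs in which $z$ is a cocycle form the twisted
Eilenberg-Mac~Lane object $E(M,s)$, and the coboundary is a map
$\delta\colon\Lambda(M,s-1)\to E(M,s)$.

The \emph{Andr\'e-Quillen cohomology} of a simplicial category $W$ over $NQ$ is
\[
\HAQ{s}(W;M)~:=~[W,E(M,s)],
\]
the group of maps in the homotopy category of $\SOC/NQ$ (see \cite{DKS},
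\cite[\S4.1]{BP3}).
\end{mysubsection}

\begin{lemma}\label{lcochains}
If $W$ is cofibrant, then $\HAQ{s}(W;M)\cong\pi^sC^\bullet(W)$, naturally in $W$ and
$M$.
\end{lemma}

\begin{proof}
Maps $W(a,b)\to\Lambda(M,s)(a,b)$ over $NQ(a,b)$ correspond to normalized $s$-cochains
$c$ on $W(a,b)$: a simplex $w$ is sent to its image in $NQ(a,b)$ together with $w^*c$.
Such maps form a functor exactly when the cochains satisfy the derivation rule. So maps
$W\to\Lambda(M,s)$ over $NQ$ are the normalized elements of $C^s(W)$, and maps to
$E:=E(M,s)$ are the cocycles among them.

Over a simplex $\sigma\colon\Delta[q]\to NQ(a,b)$ the local system is constant, say
with value $A$. There $\delta$ is the product of $\Delta[q]$ with the classical Kan
fibration from a contractible simplicial abelian group to $K(A,s)$ \cite[\S23]{M}.
Lifting properties can be tested over each $\sigma$. Hence $E\to NQ$ and $\delta$ are
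fibrations, and $\Lambda(M,s-1)\to NQ$ is a trivial fibration. It follows that
\[
E\times_{NQ}\Lambda(M,s-1)~\longrightarrow~E\times_{NQ}E,\qquad
(z,c)\longmapsto(z,z+\delta c),
\]
is a path object for the fibrant object $E$. As $W$ is cofibrant, $[W,E]$ is the set
of maps $W\to E$ modulo homotopy through this path object \cite[\S1.2]{H}. This is the
group of cocycles modulo coboundaries.
\end{proof}

\section{The comparison with Andr\'e-Quillen cohomology}\label{scohom}

Fix a track category $Q$ and a $Q$-module $M$. In this section $X$ is equipped with a
map to $Q$, the main example being $X\to p^{(1)}X$.

\begin{theorem}\label{tmain}
For any split free resolution $Y_\bullet\to X$ there are natural isomorphisms
\[
\HAQ{s}(DX;M)~\cong~\pi^s\Hom_{/Q}(Y_\bullet,\tM)\qquad(s\geq0).
\]
In particular, this holds for $Y_\bullet=\Kb X$ whenever $X\in\Trk$.
\end{theorem}

\begin{proof}
Consider the bicosimplicial abelian group $A^{s,q}=C^q(DY_s)$. Its diagonal is
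$C^\bullet(\Diag Y_\bullet)$, whose cohomology is $\HAQ{*}(DX;M)$ by Lemmas \ref{lres}
and \ref{lcochains}. By the Eilenberg-Zilber theorem \cite[8.5.1]{W}, this is also the
cohomology of the total complex of $A$.

Restricting a map $Y_s\to\tM$ to vertices gives a coaugmentation
$\Hom_{/Q}(Y_s,\tM)\to A^{s,0}$, compatible with the cosimplicial operators in $s$. It
therefore suffices to show that for each $s$ the complex
\[
0\to\Hom_{/Q}(Y_s,\tM)\to A^{s,0}\to A^{s,1}\to\cdots
\]
is exact. Since $Y_s=L\Gamma_s$ is free, this complex is the product, over all
generators $x\in(\Gamma_s)_{\bk}(a,b)$, of the complexes
\[
0\to\Hom_{/Q(a,b)}(P[\bk],\tM(a,b))\to C^0(DP[\bk];M)\to C^1(DP[\bk];M)\to\cdots.
\]
Let $f$ be the image in $Q(a,b)$ of the initial vertex of $P[\bk]$. By Lemma
\ref{lmodels}(a), the first term is the group of lifts of one $k_1$-simplex of
$NQ(a,b)$ to the covering $N\tM(a,b)$. Evaluation at the initial vertex identifies it
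with $M(f)$. By Lemma \ref{lmodels}(b), the same evaluation identifies
$H^0(DP[\bk];M)$ with $M(f)$, and the higher cohomology vanishes. So each factor is
exact.
\end{proof}

Together with Lemma \ref{lres}, this proves Theorem A. Note that the group of
$s$-cochains is simply $\prod_xM(f_x)$, where $x$ runs over the cells of $\cK^sX$ and
$f_x$ is the image in $Q$ of the initial vertex of $x$.

We now deduce the shifted form. For $Y\in\cE$, let $Y_0\subset Y$ be the subobject with
$(Y_0)_{\bk}=Y_{0,k_2,\dots,k_n}$, included by the degeneracies of the first
direction.

\begin{proposition}\label{ples}
For any $X\in\Trk$ over $Q$ there is a natural long exact sequence
\begin{multline*}
\cdots\to\HAQ{s}(DX;M)\to\HAQ{s}(DX_0;M)\\
\to\pi^s\Hom_{/Q}(\Kb X,M)\to\HAQ{s+1}(DX;M)\to\cdots.
\end{multline*}
\end{proposition}

\begin{proof}
For $Y$ over $Q$ we define a natural sequence
\begin{myeq}\label{eses}
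0\to\Hom_{/Q}(Y,\tM)\to\Hom_{/Q}(Y_0,\tM)\xrightarrow{\ \partial\ }\Hom_{/Q}(Y,M)\to0 .
\end{myeq}
The first map is restriction. To define $\partial$, let $y\in Y(a,b)_{\bk}$ lie over
the string of $2$-cells $\alpha_i\colon f_{i-1}\Rightarrow f_i$ $(1\leq i\leq k_1)$. A
map $c\colon Y_0\to\tM$ assigns an element $c_i\in M(f_i)$ to the $i$-th vertex of $y$
in the first direction. Let $\partial c(y)$ be the string of $2$-cells
$(\alpha_i,\,c_i-\alpha_{i*}c_{i-1})$ of $M$. This is the zero section conjugated by
the $c_i$. So $\partial c$ commutes with the simplicial operators and, by the
interchange law, with composition.

Now $P[\bk]_0$ is a coproduct of $k_1+1$ copies of $P[0,k_2,\dots,k_n]$. Hence
$(L\Gamma)_0=L\Gamma'$, where $\Gamma'$ depends functorially on $\Gamma$ and has
$k_1+1$ generators for each generator of $\Gamma$ of degree $\bk$. For $Y=L\Gamma$,
the sequence \eqref{eses} is therefore a product of sequences
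\[
0\to M(f_0)\to\bigoplus_{i=0}^{k_1}M(f_i)\to\bigoplus_{i=1}^{k_1}M(f_i)\to0,
\]
in which the first map is transport and the second is
$(c_i)\mapsto(c_i-\alpha_{i*}c_{i-1})$. These are exact.

The description of $(L\Gamma)_0$ also shows that $(\Kb X)_0\to X_0$ satisfies
Definition \ref{dsplit}(i), and it inherits (ii) from $\Kb X\to X$. Take $Y=\Kb X$ in
\eqref{eses}, pass to cohomology, and apply Theorem \ref{tmain} to the first two
terms.
\end{proof}

\begin{corollary}\label{cshift}
Let $X\in\Trk$ and $Q=p^{(1)}X$. There is an $n$-equivalence $S(X)\to X$ in $\Trk$
such that the $1$-cells of $p^{(1)}S(X)$ form a free category. For any such $S(X)$ and
any $Q$-module $M$,
\[
\HAQ{s+1}(DX;M)~\cong~\pi^s\Hom_{/Q}(\Kb S(X),M)\qquad(s\geq1).
\]
\end{corollary}

\begin{proof}
Choose a free category $F$ and a functor $g\mapsto\bar g$ from $F$ onto the category
of $1$-cells of $Q$. For $G=X(a,b)$, write $G_k=\coprod G_k(f_0,\dots,f_k)$ according
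to the images in $Q(a,b)$ of the $k+1$ vertices. Define $S(X)(a,b)=S(G)$ by
\[
S(G)_k~=~\coprod_{g_0,\dots,g_k\in F(a,b)}G_k(\bar g_0,\dots,\bar g_k),
\]
with composition induced by those of $X$ and $F$. For fixed $k_2,\dots,k_n$, the
projection $S(G)\to G$ is a functor of groupoids which is fully faithful and
surjective on objects. So it is a weak equivalence.

By induction on $n$, a coproduct is weakly globular, or homotopically discrete, if and
only if each summand is. The objects and maps in Definition \ref{dwg}(a) and (b) for
$S(G)$ are coproducts of summands of those for $G$, and
$p^{(n-1)}S(G)=S(p^{(n-1)}G)$. So $S(G)$ is weakly globular, again by induction, and
$S(G)_0^d=F(a,b)$. This proves the first claim.

For any $S(X)$ as in the statement, $S(X)_0$ is homotopically discrete. Thus
$D(S(X)_0)$ is weakly equivalent over $NQ$ to a free category $F$. As a constant
simplicial category $F$ is cofibrant, and $C^\bullet(F)$ is constant. By Lemma
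\ref{lcochains}, $\HAQ{s}(D(S(X)_0);M)=0$ for $s\geq1$. Now apply Proposition
\ref{ples} to $S(X)$.
\end{proof}

\section{The need for all multidegrees}\label{scounter}

The comonad $\cK'=L'U'$ of \cite[\S2.3]{BP3} comes from the functor $U'$ sending $X$
to the underlying graph of $X_{1,\dots,1}$. Its left adjoint $L'$ is therefore the
restriction of $L$ to graded graphs concentrated in degree $(1,\dots,1)$. The
resulting extra degeneracy controls only multidegrees in $\{0,1\}^n$, whereas
composition in a groupoid first appears in degree $2$. We show that this information
really is lost. The example works for all $n\geq1$, including the case $n=1$
considered in \cite{BP2}.

Let $\cO=\{a,b\}$. For an $n$-fold groupoid $G$, define $X_G\in\cE$ by
\[
X_G(a,b)=G,\qquad X_G(a,a)=X_G(b,b)=*,\qquad X_G(b,a)=\emptyset .
\]
If $G$ is a group, then $X_G$ is a track category, and so is its own fundamental track
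category. Let $M$ be the $X_G$-module which is constant at $\F_3$ on $X_G(a,b)$ and
zero on the identities. The simplicial category $DX_G$ is free, and
$C^\bullet(DX_G)=C^\bullet(NG;\F_3)$. So by Lemma \ref{lcochains},
\begin{myeq}\label{egroup}
\HAQ{s}(DX_G;M)~\cong~H^s(G;\F_3).
\end{myeq}

\begin{proposition}\label{pcounter}
For $G=\mathbb Z/9$ and $H=\mathbb Z/3\times\mathbb Z/3$, the simplicial $n$-track
categories $\cK'_\bullet X_G$ and $\cK'_\bullet X_H$ are isomorphic.
\end{proposition}

\begin{proof}
Let $T=U'L'$. We have $\cK'_sX=L'T^sU'X$, and the simplicial operators involve $X$
only through the action $TU'X\to U'X$. So $\cK'_\bullet X$ depends only on the
$T$-algebra $U'X$.

The graph $U'X_G$ has one loop at each object, and its edges from $a$ to $b$ are the
elements of $G$. An edge of $TU'X_G$ from $a$ to $b$ is a word in which exactly one
letter $(x,u)$ has $x\in G$. The action sends this word to $x$, $x^{-1}$ or $1$,
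according as the first coordinate of $u$ is the arrow $0\to1$, the arrow $1\to0$, or
an identity of $I[1]$. All other edges are sent to the two loops. Hence any bijection
$G\to H$ preserving the identity and inverses is an isomorphism of $T$-algebras. Such
a bijection exists, because each group consists of the identity and four pairs of
mutually inverse elements.
\end{proof}

Since $NG$ and $NH$ are not weakly equivalent, $\Diag\cK'_\bullet X\to DX$ fails to be
a weak equivalence for at least one of $X_G$ and $X_H$. This contradicts
\cite[Lemma 2.15]{BP3}.

The cohomological statements fail as well. For our $M$, the coefficient object
$E^{(n)}(X_G,M)$ of \cite[\S3]{BP3} is $X_G\times X_B$, where $B$ is the $n$-fold bar
construction on $\F_3$, with $B_{\bk}=\F_3^{\,k_1\cdots k_n}$. The algebraic
cohomology of $X_G$ defined there is thus $\pi^s\Hom(\cK'_\bullet X_G,X_B)$, which is
the same for $G$ and $H$. On the other hand, the group \eqref{egroup} has dimension
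$1$ for $G$ and dimension $s+1$ for $H$. The category of $1$-cells of $X_G$ is free on
one arrow, so we may take $S(X_G)=X_G$, and similarly for $H$. Hence
\cite[Theorem 4.20 and Corollary 4.22]{BP3} do not hold as stated.

\begin{remark}\label{rcoeff}
For $n\geq2$, replacing $\cK'$ by $\cK$ while keeping the coefficient object $E^{(n)}$
is not enough, because $\pi^*\Hom(\Kb X_G,X_B)=0$.

To see this, let $Y_\bullet$ be obtained from $\Kb X_G$ by setting the \emph{last}
index equal to $0$. As in the proof of Proposition \ref{ples}, $Y_\bullet$ is a split
free resolution of $X_G$, since $X_G$ is constant in the last direction. We compare
the two resolutions as in \cite{BB}, using the double complex $\Hom(\cK_rY_s,X_B)$. By
Definition \ref{dsplit}(i) it contracts in $r$ onto $\Hom(Y_s,X_B)$, and by (ii) it
contracts in $s$ onto $\Hom(\cK_rX_G,X_B)$. Finally, $\Hom(Y_s,X_B)=0$, because $Y_s$
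is generated in degrees with $k_n=0$, where $B$ is a point.
\end{remark}

\end{document}
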